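\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Lim}{\text{Lim}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}

\title{First countable Dowker spaces and the bounding number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\bb=\omega_1$ implies the existence of a first countable Dowker space of size $\omega_1$. More generally, there is a first countable Dowker space of size $\bb$ whenever $\bb$ has a non-reflecting stationary subset consisting of ordinals of countable cofinality. Hence there is such a space unless $\bb$ is a Mahlo cardinal in $L$. Under the P-ideal dichotomy, a first countable Dowker space of size $\omega_1$ and countable extent exists if and only if $\bb=\omega_1$. We also build such a space from the capturing axiom $CA^\rho$, which answers a question of Cruz.
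\end{abstract}

\maketitle

A \emph{Dowker space} is a normal Hausdorff space which is not countably paracompact. By \cite{Dowker}, a normal Hausdorff space is Dowker if and only if it has a decreasing sequence $\langle D_n\rangle_{n\in\omega}$ of closed sets with empty intersection such that $\bigcap_n U_n\neq\emptyset$ for any open sets $U_n\supseteq D_n$.

Rudin \cite{Rudin} gave the first example in $ZFC$ in 1971. Both its cardinality and its character are large, and this started the search for examples which are small and first countable. There are now $ZFC$ examples of size $\cc$ \cite{Balogh}, $\aleph_{\omega+1}$ \cite{KS} and $\omega_2$ \cite{CR}, but they are not first countable. First countable examples of size at most $\cc$ have been obtained from a Suslin tree \cite{RudinTrees}, from CH \cite{JKR}, from Martin's axiom together with a diamond principle \cite{Weiss}, and from $\mathfrak{p}=\cc$ \cite{Bell}. Good \cite{Good} showed that first countable examples exist if there is no inner model with a measurable cardinal. His argument needs a $\clubsuit$-principle on a non-reflecting stationary set, and it does not bound the size of the space by $\cc$.

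A parallel line of work weakens the guessing used by de Caux \cite{deCaux}, who built a Dowker space of size $\omega_1$ from $\clubsuit$. Rinot and Shalev \cite{RS} replaced $\clubsuit$ by $\clubsuit_{\rm AD}$. With Todor\v{c}evi\'c \cite{RST}, they showed that either of the stick principle and $\Diamond(\bb)$ is enough. Very recently, Carvalho and Rodrigues \cite{CR} obtained a Dowker space of size $\omega_1$ from $\mathrm{add}(\mathcal{M})=\omega_1$, hence from $\bb=\omega_1$. Their theorem does not provide first countability. In \cite{Cruz}, Cruz isolated a finitization $CA^\rho$ of $\clubsuit$ and asked whether it yields a Dowker space of size $\omega_1$.

Our main observation is that the guessing needed for a \emph{first countable} Dowker space is available in $ZFC$ at the cardinal $\bb$. Non-reflection is only used to keep the initial segments of the space metrizable, and at $\omega_1$ it is automatic. We prove the following:
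\begin{itemize}
\item If $\bb=\omega_1$, then there is a first countable, locally countable, collectionwise normal Dowker space of size $\omega_1$ and countable extent.
\item There is a first countable Dowker space of size $\bb$ unless every stationary subset of $E^\bb_\omega$ reflects. In particular, large cardinals are needed to rule out first countable Dowker spaces of size at most $\cc$.
\item The conclusion of the first item also follows from $CA^\rho$.
\item Under the P-ideal dichotomy, the implication in the first item is an equivalence.
\end{itemize}
We do not decide whether $ZFC$ alone gives a first countable Dowker space.

In \emph{Section \ref{sectionsystems}}, we define guessing systems and turn them into Dowker spaces. In \emph{Section \ref{sectionchains}}, we extract a guessing system from an unbounded chain of functions and prove the main result, Theorem \ref{maintheorem}. \emph{Section \ref{sectioncapturing}} deals with $CA^\rho$, and \emph{Section \ref{sectionpid}} with the P-ideal dichotomy. Some remaining problems are collected in \emph{Section \ref{sectionfinal}}.

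\section{Notation}

All spaces are Hausdorff. A space has \emph{countable extent} if its closed discrete subsets are countable. Given $f,g\in\omega^\omega$ and $j\in\omega$, we write $f\leq_j g$ if $f(t)\leq g(t)$ for all $t\geq j$, and $f\leq^*g$ if this holds for some $j$. The least size of a $\leq^*$-unbounded subset of $\omega^\omega$ is denoted by $\bb$.

The letter $\kappa$ always stands for a regular uncountable cardinal, and $E^\kappa_\omega$ is the set of all $\delta<\kappa$ of cofinality $\omega$. We put $\Lim=E^{\omega_1}_\omega$. For each $\delta\in E^\kappa_\omega$ we fix an increasing sequence $\langle L_\delta(k)\rangle_{k\in\omega}$ cofinal in $\delta$. A set $S\subseteq E^\kappa_\omega$ is \emph{non-reflecting} if every limit ordinal $\eta<\kappa$ has a closed cofinal subset disjoint from $S$. When $\eta$ has cofinality $\omega$, a sequence of successor ordinals is such a subset. Therefore $\Lim$ is non-reflecting.

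\section{Guessing systems and Dowker spaces}\label{sectionsystems}

Whenever a stationary set $S\subseteq E^\kappa_\omega$ is given, we fix a partition $\langle S_n\rangle_{1\leq n<\omega}$ of $S$ into stationary sets. The \emph{level} of $\alpha<\kappa$ is defined as $\ell(\alpha)=n$ if $\alpha\in S_n$, and $\ell(\alpha)=0$ if $\alpha\notin S$.

The outline of the construction is that of de Caux \cite{deCaux}: each point is a limit of points of lower level, and any two unbounded closed sets meet. The use of non-reflection above $\omega_1$ is as in \cite{Good} and \cite{RS}. The difference is that a point $\delta$ will not be the limit of a ladder. It will be a limit of a set $B_\delta$ which may have large order type. To keep all such sets closed, we confine the neighborhoods of each point $\gamma$ to prescribed sets $H^k_\gamma$.

\begin{definition}[Guessing system]\label{systemdef}
Let $S\subseteq E^\kappa_\omega$ be stationary. A \emph{guessing system on $S$} consists of sets $B_\delta$ and $H^k_\delta$, for $\delta\in S$ and $k\in\omega$, with the following properties:
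\begin{enumerate}[label=$(G_{\arabic*})$,itemsep=0.4em]
\item $B_\delta\subseteq H^0_\delta$, and $H^{k+1}_\delta\subseteq H^k_\delta\subseteq\{\alpha\,:\,L_\delta(k)<\alpha<\delta\text{ and }\ell(\alpha)<\ell(\delta)\}$.
\item If $\gamma\in S\cap\delta$, then $H^l_\gamma\cap B_\delta=\emptyset$ for some $l$.
\item If $\gamma\in S\cap H^k_\delta$, then $H^l_\gamma\subseteq H^k_\delta$ for some $l$.
\item If $Z\subseteq\kappa$ is unbounded, then for all but finitely many $n$ there is a club $C\subseteq\kappa$ such that $Z\cap B_\delta\cap H^k_\delta\neq\emptyset$ for all $\delta\in C\cap S_n$ and $k\in\omega$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{spacetheorem}
Suppose that there is a guessing system on a non-reflecting stationary set $S\subseteq E^\kappa_\omega$. Then there is a topology on $\kappa$ such that the resulting space $X$ satisfies the following:
\begin{enumerate}[label=$(\arabic*)$]
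\item $X$ is first countable and zero-dimensional.
\item $\eta+1$ is a clopen metrizable subspace for each $\eta<\kappa$.
\item Any two unbounded closed subsets of $X$ meet. In particular, $X$ has no closed discrete subset of size $\kappa$.
\item $X$ is a collectionwise normal Dowker space.
\end{enumerate}
\begin{proof}
By recursion on $x<\kappa$ we will define decreasing sequences $\langle N^k_x\rangle_{k\in\omega}$ of subsets of $x+1$. Once this is done for all $x<\eta$, we let $X_\eta$ be the set $\eta$ with the topology in which $U$ is open if and only if for each $x\in U$ there is $k$ with $N^k_x\subseteq U$. We require that:
\begin{enumerate}[label=$(\alph*)$]
\item If $x\notin S$, then $N^k_x=\{x\}$.
\item If $x\in S$, then $\{x\}\cup(B_x\cap H^k_x)\subseteq N^k_x\subseteq\{x\}\cup H^k_x$.
\item $N^k_x\setminus\{x\}$ is clopen in $X_x$.
\end{enumerate}

Suppose that these conditions hold below $\eta\leq\kappa$. For $\xi<\eta$, the space $X_\xi$ is an open subspace of $X_\eta$. By $(G_1)$, each $x>\xi$ has some $N^k_x$ disjoint from $\xi+1$. Thus $\xi+1$ is clopen in $X_\eta$. By $(c)$, the set $N^k_x$ is clopen in $X_{x+1}$, hence in $X_\eta$. So the sets $N^k_x$ form a clopen neighborhood base at $x$ with intersection $\{x\}$. It follows that $X_\eta$ is Hausdorff, zero-dimensional and first countable.

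\medskip
\noindent\underline{Claim}: If $\eta<\kappa$ and $(a)$--$(c)$ hold below $\eta$, then $X_\eta$ is metrizable.

\begin{proof}[Proof of claim]
We argue by induction on $\eta$, the case $\eta=0$ being trivial. If $\eta=x+1$ with $x\notin S$, then $X_\eta$ is the topological sum of $X_x$ and a point.

Suppose that $\eta=x+1$ with $x\in S$. Let $\bigcup_i\mathcal{V}_i$ be a base of $X_x$ with each $\mathcal{V}_i$ discrete. Since $L_x(k)+1$ is clopen in $X_\eta$, each of the families $\{V\cap(L_x(k)+1)\,:\,V\in\mathcal{V}_i\}$ is discrete in $X_\eta$. Together with the sets $N^k_x$, they form a $\sigma$-discrete base of the regular space $X_\eta$. So Bing's metrization theorem applies.

Finally, let $\eta$ be a limit ordinal. Take a continuous increasing sequence $\langle\eta_\xi\rangle_\xi$ which is cofinal in $\eta$, starts at $0$ and avoids $S$. Each $\eta_\xi$ is isolated, so the intervals $[\eta_\xi,\eta_{\xi+1})$ are open. They partition $X_\eta$, and they are metrizable by the inductive hypothesis.
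\end{proof}

We now carry out the recursion at $\delta\in S$. By $(G_2)$, $(a)$ and $(b)$, every $\gamma<\delta$ has a neighborhood containing no point of $B_\delta\setminus\{\gamma\}$. That is, $B_\delta$ is closed and discrete in $X_\delta$. As $X_\delta$ is metrizable, it has a discrete family $\langle W_y\rangle_{y\in B_\delta}$ of open sets with $y\in W_y$.

For $y\in B_\delta$, let $k(y)$ be the largest $k$ with $y\in H^k_\delta$. It exists by $(G_1)$. Using $(a)$ if $y\notin S$, and $(G_3)$ and $(b)$ if $y\in S$, we may shrink $W_y$ to a clopen neighborhood of $y$ contained in $H^{k(y)}_\delta$. Define
$$N^k_\delta=\{\delta\}\cup\bigcup\{W_y\,:\,y\in B_\delta\text{ and }k(y)\geq k\}.$$
Condition $(b)$ is clear, and $(c)$ holds because a discrete union of clopen sets is clopen. This ends the recursion. The space $X=X_\kappa$ satisfies $(1)$ and $(2)$.

To prove $(3)$, let $F$ and $F'$ be unbounded closed subsets of $X$. By $(G_4)$ and $(b)$, there are $n\geq1$ and a club $C$ such that every neighborhood of every $\delta\in C\cap S_n$ meets both $F$ and $F'$. Hence $\emptyset\neq C\cap S_n\subseteq F\cap F'$. A closed discrete set of size $\kappa$ would split into two disjoint unbounded closed sets, so there is none.

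To prove $(4)$, let $\mathcal{C}$ be a discrete family of non-empty closed sets. By $(3)$, it has fewer than $\kappa$ members, and at most one of them is unbounded. Choose $\eta<\kappa$ so that all the bounded members lie in $\eta+1$. In the clopen metrizable space $\eta+1$, separate the traces of the members of $\mathcal{C}$ by disjoint open sets. Then add $X\setminus(\eta+1)$ to the open set assigned to the unbounded member, if there is one. This shows that $X$ is collectionwise normal.

Lastly, put $D_n=\{x\,:\,\ell(x)\geq n\}$. These sets are unbounded and decrease to the empty set. They are closed because all points of $N^0_x$ have level at most $\ell(x)$. If $U_n\supseteq D_n$ is open, then $X\setminus U_n$ is bounded by $(3)$. Since $\kappa$ has uncountable cofinality, $\bigcap_nU_n\neq\emptyset$. Thus $X$ is a Dowker space.
\end{proof}
\end{theorem}

For $\kappa=\omega_1$, points $(2)$ and $(3)$ show that $X$ is locally countable and has countable extent.

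\section{Guessing systems from unbounded chains}\label{sectionchains}

By an \emph{unbounded $\kappa$-chain} we mean a $\leq^*$-increasing sequence $\langle f_\alpha\rangle_{\alpha<\kappa}$ of increasing functions in $\omega^\omega$ with no $\leq^*$-upper bound. It is well known that $\bb$ is regular and uncountable, and that there is an unbounded $\bb$-chain.

Fix an unbounded $\kappa$-chain. Note that each of its cofinal subsequences is also unbounded. The next two lemmas refine the argument by which Todor\v{c}evi\'c \cite{Partition} finds, inside any unbounded chain, two functions which are comparable everywhere.

\begin{lemma}\label{catchlemma}
Let $I\subseteq\omega$ be infinite and let $\langle\alpha_i\rangle_{i\in I}$ be a sequence in $\kappa$. For every sufficiently large $\delta<\kappa$ there are infinitely many $i\in I$ such that $f_{\alpha_i}\leq_i f_\delta$.
\begin{proof}
Take $\beta<\kappa$ above all the $\alpha_i$. For $i\in I$, choose $g(i)\in\omega$ so that
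$$f_{\alpha_i}(t)\leq\max(f_\beta(t),g(i))\quad\text{for all }t\in\omega.$$
If $f_\delta(i)\leq g(i)$ for almost all $i\in I$, then $f_\delta$ is eventually dominated by the function $t\mapsto g(\min(I\setminus t))$. This can only happen for boundedly many $\delta$. Take any $\delta>\beta$ for which it does not happen. There are infinitely many $i\in I$ with $g(i)<f_\delta(i)$ and $f_\beta\leq_i f_\delta$. For such $i$ and $t\geq i$, both $f_\beta(t)$ and $g(i)$ are at most $f_\delta(t)$. Hence $f_{\alpha_i}\leq_i f_\delta$.
\end{proof}
\end{lemma}

Let us say that $\delta$ \emph{catches} $\langle\alpha_i\rangle_{i\in I}$ if $\delta$ is above all the $\alpha_i$ and $f_{\alpha_i}\leq_i f_\delta$ for infinitely many $i\in I$. We now apply Lemma \ref{catchlemma} twice. The first application selects a threshold $j$. The second one finds ordinals arbitrarily close to $\delta$ with that same threshold. This is why no $\Diamond$-like principle is needed.

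\begin{lemma}\label{keylemma}
Let $Z\subseteq\kappa$ be unbounded. For all but finitely many $n$ there is a club $C\subseteq\kappa$ with the following property: For each $\delta\in C$ there are infinitely many $j$ such that
$$\{\alpha\in Z\cap\delta\,:\,f_\alpha(n)=j\text{ and }f_\alpha\leq_jf_\delta\}$$
is cofinal in $\delta$.
\begin{proof}
For $s\in\omega^{<\omega}$, let $Z_s=\{\alpha\in Z\,:\,s\subseteq f_\alpha\}$. The union of those $Z_s$ which are bounded is bounded. By removing it from $Z$, we may assume that each $Z_s$ is either empty or unbounded.

Since $\{f_\alpha\,:\,\alpha\in Z\}$ is unbounded, the set $I=\{f_\alpha(n)\,:\,\alpha\in Z\}$ is infinite for some $n$. The functions are increasing, so the same holds for every larger $n$. Fix any such $n$. For $j\in I$, pick $\alpha_j\in Z$ with $f_{\alpha_j}(n)=j$. For $j\in I$, $\varepsilon<\kappa$ and $m\in\omega$, pick $\alpha(j,\varepsilon,m)\in Z$ above $\varepsilon$ such that
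$$f_{\alpha(j,\varepsilon,m)}|_m=f_{\alpha_j}|_m.$$
By Lemma \ref{catchlemma} and the regularity of $\kappa$, there is a club $C$ such that each $\delta\in C$ catches $\langle\alpha_j\rangle_{j\in I}$, and also catches $\langle\alpha(j,\varepsilon,m)\rangle_{m\in\omega}$ for all $j\in I$ and $\varepsilon<\delta$.

Let $\delta\in C$. There are infinitely many $j\in I$ with $f_{\alpha_j}\leq_jf_\delta$, and we claim that each of them works. Given $\varepsilon<\delta$, choose $m>\max(n,j)$ so that $\alpha=\alpha(j,\varepsilon,m)$ satisfies $f_\alpha\leq_mf_\delta$. Then $\varepsilon<\alpha<\delta$ and $f_\alpha(n)=j$. For $j\leq t<m$ we have $f_\alpha(t)=f_{\alpha_j}(t)\leq f_\delta(t)$. Therefore $f_\alpha\leq_jf_\delta$.
\end{proof}
\end{lemma}

\begin{proposition}\label{chainsystem}
If there is an unbounded $\kappa$-chain, then there is a guessing system on every stationary $S\subseteq E^\kappa_\omega$.
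\begin{proof}
For $\delta\in S_n$ and $k\in\omega$, define
\begin{align*}
H^k_\delta&=\{\alpha\,:\,L_\delta(k)<\alpha<\delta,\ \ell(\alpha)<n\text{ and }f_\alpha(n)\geq k\},\\
B_\delta&=\bigcup_{j\in\omega}\{\alpha\in H^j_\delta\,:\,f_\alpha\leq_jf_\delta\}.
\end{align*}
Property $(G_1)$ is immediate. In the next two paragraphs, $\delta\in S_n$ and $\gamma\in S_m\cap\delta$.

For $(G_2)$, choose $i\geq m$ with $L_\delta(i)>\gamma$. Suppose that $\alpha\in B_\delta\cap\gamma$, as witnessed by $j$. Then $L_\delta(j)<\alpha<\gamma$, so $j<i$. It follows that
$$f_\alpha(m)\leq f_\alpha(i)\leq f_\delta(i).$$
Hence $H^l_\gamma\cap B_\delta=\emptyset$ for $l=f_\delta(i)+1$.

For $(G_3)$, suppose that $\gamma\in H^k_\delta$. Then $m<n$, and there is $l\geq k$ with $L_\gamma(l)>L_\delta(k)$. Every $\alpha\in H^l_\gamma$ satisfies $L_\delta(k)<\alpha<\delta$, $\ell(\alpha)<m<n$ and $f_\alpha(n)\geq f_\alpha(m)\geq l\geq k$. So $H^l_\gamma\subseteq H^k_\delta$.

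For $(G_4)$, we may shrink $Z$ so that all of its members have the same level $m$. Let $n>m$ and $C$ be as in Lemma \ref{keylemma}. Given $\delta\in C\cap S_n$ and $k\in\omega$, the lemma provides $j\geq k$ and $\alpha\in Z$ such that $L_\delta(j)<\alpha<\delta$, $f_\alpha(n)=j$ and $f_\alpha\leq_jf_\delta$. Then $\alpha\in Z\cap B_\delta\cap H^k_\delta$.
\end{proof}
\end{proposition}

Theorem \ref{spacetheorem} and Proposition \ref{chainsystem} give the main result.

\begin{theorem}\label{maintheorem}
Let $\kappa=\bb$ or, more generally, suppose that there is an unbounded $\kappa$-chain. If $E^\kappa_\omega$ has a non-reflecting stationary subset, then there is a first countable, zero-dimensional, collectionwise normal Dowker space of size $\kappa$ in which every subspace of smaller size is metrizable.
\end{theorem}

Taking $S=\Lim$, we obtain the following.

\begin{corollary}[Under $\bb=\omega_1$]\label{bcorollary}
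There is a first countable, locally countable, collectionwise normal Dowker space of size $\omega_1$ and countable extent.
\end{corollary}

For the next corollary we use Jensen's theorem that the global square principle holds in $L$ (see \cite{Devlin}). It says that in $L$ one can assign to each singular limit ordinal $\alpha$ a club $C_\alpha\subseteq\alpha$ of order type less than $\alpha$, in such a way that every limit point $\beta<\alpha$ of $C_\alpha$ is singular and satisfies $C_\beta=C_\alpha\cap\beta$.

\begin{corollary}\label{mahlocorollary}
If there is no first countable Dowker space of size $\bb$, then $\bb>\omega_1$, every stationary subset of $E^\bb_\omega$ reflects, and $\bb$ is a Mahlo cardinal in $L$.
\begin{proof}
The first two assertions follow from Theorem \ref{maintheorem}. The third one is a standard consequence of the second, and we recall the argument. If $\bb$ is not Mahlo in $L$, there is a club $E\subseteq\bb$ of limit ordinals which are singular in $L$. By Fodor's lemma, the order type of $C_\alpha$ is constant on some stationary $S\subseteq E\cap E^\bb_\omega$. Let $\eta<\bb$ have uncountable cofinality. If $\eta\notin E$, then $S\cap\eta$ is bounded in $\eta$. If $\eta\in E$, then the limit points of $C_\eta$ form a club in $\eta$ which contains at most one member of $S$. So $S$ is non-reflecting, which is a contradiction.
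\end{proof}
\end{corollary}

\section{Guessing systems from $\rho$-capturing}\label{sectioncapturing}

Construction schemes were introduced by Todor\v{c}evi\'c in \cite{Scheme}. We only need the following facts, taken from \cite[Section 3]{Cruz}. A construction scheme over $\omega_1$ determines a symmetric function $\rho:\omega_1^2\longrightarrow\omega$ and functions $\Xi_\alpha:\omega\longrightarrow\omega\cup\{-1\}$ such that for all $\alpha<\gamma<\delta$:
\begin{enumerate}[label=(\roman*)]
\item $\rho(\alpha,\gamma)\leq\max(\rho(\alpha,\delta),\rho(\gamma,\delta))$ and $\rho(\alpha,\delta)\leq\max(\rho(\alpha,\gamma),\rho(\gamma,\delta))$.
\item $\{\xi<\gamma\,:\,\rho(\xi,\gamma)\leq k\}$ is finite for each $k$.
\item $\Xi_\gamma(\rho(\alpha,\gamma))\geq1$.
\item If $l>\rho(\gamma,\delta)$ and $\Xi_\gamma(l)\neq-1$, then $\Xi_\gamma(l)=\Xi_\delta(l)$.
\end{enumerate}
The axiom $CA^\rho$ provides a scheme which is $\rho$-capturing. Applied to families of pairs, this gives:
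\begin{enumerate}[label=(\roman*),start=5]
\item Given $i\geq1$ and an uncountable family of pairwise disjoint pairs of countable ordinals, there are arbitrarily large $l$ for which the family has members $\{\alpha_0,\delta_0\},\dots,\{\alpha_i,\delta_i\}$ with $\alpha_0<\delta_0<\dots<\alpha_i<\delta_i$, $\rho(\alpha_0,\alpha_i)=l$ and $\Xi_{\delta_i}(l)=i$.
\end{enumerate}
For such a scheme, put $c(\alpha,\delta)=\Xi_\delta(\rho(\alpha,\delta))$ whenever $\alpha<\delta$.

\begin{lemma}\label{coloringlemma}
The coloring $c$ has the following properties:
\begin{enumerate}[label=$(\arabic*)$]
\item If $\gamma<\delta$, then $c(\alpha,\gamma)=c(\alpha,\delta)$ for all but finitely many $\alpha<\gamma$.
\item If $Z,W\subseteq\omega_1$ are uncountable and $i\geq1$, then $c(\alpha,\delta)=i$ for some $\alpha\in Z$ and $\delta\in W$ with $\alpha<\delta$.
\end{enumerate}
\begin{proof}
By (i), if $\alpha<\gamma<\delta$ and $\rho(\alpha,\gamma)>\rho(\gamma,\delta)$, then $\rho(\alpha,\delta)=\rho(\alpha,\gamma)$. In this case $c(\alpha,\gamma)=c(\alpha,\delta)$ by (iii) and (iv). So $(1)$ follows from (ii).

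For $(2)$, take an uncountable family of pairwise disjoint pairs $\alpha<\delta$ with $\alpha\in Z$ and $\delta\in W$, on which $\rho$ has a constant value $k$. Apply (v) with $l>k$. Since $\rho(\alpha_0,\alpha_i)=l>\rho(\alpha_i,\delta_i)$, the previous paragraph gives $\rho(\alpha_0,\delta_i)=l$. Thus $c(\alpha_0,\delta_i)=i$.
\end{proof}
\end{lemma}

The next theorem answers the first problem in \cite[Section 9]{Cruz}.

\begin{theorem}[Under $CA^\rho$]\label{capturingtheorem}
There is a first countable, locally countable, collectionwise normal Dowker space of size $\omega_1$ and countable extent.
\begin{proof}
By Theorem \ref{spacetheorem}, it suffices to find a guessing system on $S=\Lim$. Let $\langle T_\xi\rangle_{\xi<\omega_1}$ be a $\subseteq^*$-increasing sequence of subsets of $\omega$ with each $T_{\xi+1}\setminus T_\xi$ infinite. For $\delta\in\Lim$, define
\begin{align*}
H^k_\delta&=\{\alpha\,:\,L_\delta(k)<\alpha<\delta,\ \ell(\alpha)<\ell(\delta)\text{ and }c(\alpha,\delta)\in T_{\delta+1}\setminus k\},\\
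B_\delta&=\{\alpha\in H^0_\delta\,:\,c(\alpha,\delta)\notin T_\delta\}.
\end{align*}
Property $(G_1)$ is clear. Let $\gamma<\delta$ be in $\Lim$. By Lemma \ref{coloringlemma}(1), for all large enough $l$ and all $\alpha\in H^l_\gamma$ we have
$$c(\alpha,\delta)=c(\alpha,\gamma)\in T_{\gamma+1}\setminus l\subseteq(T_\delta\cap T_{\delta+1})\setminus l.$$
This gives $(G_2)$. If $\gamma\in H^k_\delta$, then $\ell(\gamma)<\ell(\delta)$ and we may also take $l\geq k$ with $L_\gamma(l)>L_\delta(k)$. This gives $(G_3)$.

For $(G_4)$, we may assume that all members of $Z$ have the same level $m$. Let $n>m$, and suppose that for stationarily many $\delta\in S_n$ there is $k$ with $Z\cap B_\delta\cap H^k_\delta=\emptyset$. By Fodor's lemma, there are an uncountable $W\subseteq S_n$, an ordinal $\varepsilon$ and integers $k<i$ such that every $\delta\in W$ satisfies
$$Z\cap B_\delta\cap H^k_\delta=\emptyset,\qquad L_\delta(k)=\varepsilon,\qquad i\in T_{\delta+1}\setminus T_\delta.$$
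Lemma \ref{coloringlemma}(2) yields $\alpha\in Z$ and $\delta\in W$ with $\varepsilon<\alpha<\delta$ and $c(\alpha,\delta)=i$. But then $\alpha\in Z\cap B_\delta\cap H^k_\delta$, which is a contradiction.
\end{proof}
\end{theorem}

\section{The P-ideal dichotomy and a converse}\label{sectionpid}

An ideal $\mathcal{I}$ of countable subsets of a set $X$, containing all finite subsets, is a \emph{P-ideal} if every countable subfamily of $\mathcal{I}$ has a $\subseteq^*$-upper bound in $\mathcal{I}$. The \emph{P-ideal dichotomy} (PID) asserts that for every such ideal one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item There is an uncountable $A\subseteq X$ all of whose countable subsets are in $\mathcal{I}$.
\item $X$ is a countable union of sets which have no infinite subset in $\mathcal{I}$.
\end{enumerate}
PID follows from the Proper Forcing Axiom, which also implies $\bb>\omega_1$. Relative to a supercompact cardinal, it is consistent with CH as well (see \cite{AT} and \cite{PID}). The ideal used below is the usual one in topological applications of PID.

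\begin{theorem}[Under PID]\label{pidtheorem}
Every first countable normal space of countable extent and size less than $\bb$ is countably paracompact.
\begin{proof}
Let $X$ be such a space and let $\langle D_n\rangle_{n\in\omega}$ be a decreasing sequence of closed sets with empty intersection. For $x\in X$, choose an open neighborhood $O_x$ whose closure misses some $D_n$. Let $\mathcal{I}$ consist of all countable $A\subseteq X$ such that $A\cap O_x$ is finite for every $x$.

We check that $\mathcal{I}$ is a P-ideal. Suppose that $A_n=\{a^n_i\,:\,i\in\omega\}\in\mathcal{I}$ is injectively enumerated for each $n$. Each $x$ determines $h_x\in\omega^\omega$ with $a^n_i\notin O_x$ for $i\geq h_x(n)$. As $|X|<\bb$, some $h$ eventually dominates every $h_x$. Then $\{a^n_i\,:\,n\in\omega,\ i\geq h(n)\}$ is in $\mathcal{I}$ and almost contains each $A_n$.

A set as in (I) would be an uncountable closed discrete subset of $X$. So $X=\bigcup_jY_j$, where no $Y_j$ has an infinite subset in $\mathcal{I}$.

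\medskip
\noindent\underline{Claim}: For each $j$ there is $n$ such that $\overline{Y_j}\cap D_n=\emptyset$.

\begin{proof}[Proof of claim]
Otherwise, pick $x_n\in\overline{Y_j}\cap D_n$ and a decreasing neighborhood base $\langle V^k_n\rangle_{k\in\omega}$ at $x_n$ for each $n$. Given $x\in X$, we have $x_n\notin\overline{O_x}$ for almost all $n$. So there is $g_x\in\omega^\omega$ such that $V^{g_x(n)}_n\cap O_x=\emptyset$ for almost all $n$. Let $g$ eventually dominate every $g_x$, and pick $z_n\in Y_j\cap V^{g(n)}_n$. Each $O_x$ contains $z_n$ for only finitely many $n$. Since the sets $O_x$ cover $X$, it follows that $\{z_n\,:\,n\in\omega\}$ is an infinite subset of $Y_j$ which belongs to $\mathcal{I}$. This is a contradiction.
\end{proof}

To finish, let $U_n$ be the complement of $\bigcup\{\overline{Y_j}\,:\,j\leq n\text{ and }\overline{Y_j}\cap D_n=\emptyset\}$. Then $U_n$ is an open set containing $D_n$, and $\bigcap_nU_n=\emptyset$ by the claim.
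\end{proof}
\end{theorem}

Together with Proposition \ref{chainsystem} and Theorem \ref{spacetheorem}, this gives the promised equivalence.

\begin{corollary}[Under PID]
The following statements are equivalent:
\begin{enumerate}[label=$(\alph*)$]
\item $\bb=\omega_1$.
\item There is a guessing system on $\Lim$.
\item There is a first countable Dowker space of size $\omega_1$ and countable extent.
\end{enumerate}
\end{corollary}

\section{Open questions}\label{sectionfinal}

By Corollary \ref{mahlocorollary} and Bell's theorem \cite{Bell}, a model with no first countable Dowker space of size at most $\cc$ must satisfy $\omega_1<\bb$, $\mathfrak{p}<\cc$ and stationary reflection for $E^\bb_\omega$. When $\cc\leq\omega_2$, this leaves a single case.

\begin{problem}
Suppose that $\mathfrak{p}=\omega_1$, $\bb=\cc=\omega_2$ and every stationary subset of $E^{\omega_2}_\omega$ reflects. Is there a first countable Dowker space of size at most $\omega_2$?
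\end{problem}

The hypothesis of the next problem follows from each of $\bb=\omega_1$ and $\mathfrak{p}=\cc$.

\begin{problem}
Does $\mathfrak{p}=\bb$ imply that there is a first countable Dowker space of size $\bb$?
\end{problem}

The proof of Theorem \ref{pidtheorem} uses countable extent to exclude alternative (I). We do not know whether a stronger axiom can replace that assumption.

\begin{problem}
Does the Proper Forcing Axiom imply that there is no first countable Dowker space of size $\omega_1$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AT} U. Abraham and S. Todor\v{c}evi\'c, \emph{Partition properties of $\omega_1$ compatible with CH}, Fund. Math. 152 (1997).

\bibitem{Balogh} Z. Balogh, \emph{A small Dowker space in ZFC}, Proc. Amer. Math. Soc. 124 (1996).

\bibitem{Bell} M. Bell, \emph{On the combinatorial principle $P(\cc)$}, Fund. Math. 114 (1981).

\bibitem{CR} R. R. Carvalho and V. de O. Rodrigues, \emph{A Dowker $P$-space of cardinality $\aleph_2$ in ZFC}, arXiv:2612.09821 (2026).

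\bibitem{Cruz} J. Cruz, \emph{Multiple gaps and some finitizations of Club and CH}, arXiv preprint (April 2025).

\bibitem{deCaux} P. de Caux, \emph{A collectionwise normal weakly $\theta$-refinable Dowker space which is neither irreducible nor realcompact}, Topology Proc. 1 (1976).

\bibitem{Devlin} K. J. Devlin, \emph{Constructibility}, Springer, 1984.

\bibitem{Dowker} C. H. Dowker, \emph{On countably paracompact spaces}, Canad. J. Math. 3 (1951).

\bibitem{Good} C. Good, \emph{Large cardinals and small Dowker spaces}, Proc. Amer. Math. Soc. 123 (1995).

\bibitem{JKR} I. Juh\'asz, K. Kunen and M. E. Rudin, \emph{Two more hereditarily separable non-Lindel\"of spaces}, Canad. J. Math. 28 (1976).

\bibitem{KS} M. Kojman and S. Shelah, \emph{A ZFC Dowker space in $\aleph_{\omega+1}$: an application of pcf theory to topology}, Proc. Amer. Math. Soc. 126 (1998).

\bibitem{RS} A. Rinot and R. Shalev, \emph{A guessing principle from a Souslin tree, with applications to topology}, arXiv:2104.09150.

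\bibitem{RST} A. Rinot, R. Shalev and S. Todor\v{c}evi\'c, \emph{A new small Dowker space}, arXiv:2209.10504.

\bibitem{Rudin} M. E. Rudin, \emph{A normal space $X$ for which $X\times I$ is not normal}, Fund. Math. 73 (1971).

\bibitem{RudinTrees} M. E. Rudin, \emph{Souslin trees and Dowker spaces}, in: Topics in Topology, Colloq. Math. Soc. J\'anos Bolyai 8, North-Holland, 1974.

\bibitem{Partition} S. Todor\v{c}evi\'c, \emph{Partition Problems in Topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem{PID} S. Todor\v{c}evi\'c, \emph{A dichotomy for P-ideals of countable sets}, Fund. Math. 166 (2000).

\bibitem{Scheme} S. Todor\v{c}evi\'c, \emph{A construction scheme for non-separable structures}, Adv. Math. 313 (2017).

\bibitem{Weiss} W. Weiss, \emph{Small Dowker spaces}, Pacific J. Math. 94 (1981).

\end{thebibliography}

\end{document}
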